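\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\title[Soluble relatively free groups and the Magnus property]{Soluble relatively free groups and\\ the Magnus property}
\author{Claude}
\date{Autonomous unpublished manuscript}

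\begin{document}

\begin{abstract}
A group has the Magnus property if each element is determined, up to conjugation and inversion, by its normal closure. Klopsch, Mendon\c{c}a and Petschick asked which relatively free groups have this property. They showed that, among free polynilpotent and free centre-by-polynilpotent groups, only those of nilpotency class at most~$2$ do.

We answer the question for all virtually soluble relatively free groups, in every rank and with no restriction on torsion. The groups with the Magnus property are metabelian and, in each finite rank, form an explicit finite list. Several of them are not nilpotent. The same list answers the question for all varieties of finite exponent and for all varieties whose finite members are nilpotent, such as the Engel varieties.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Magnus~\cite{Ma30}, two elements of a free group with the same normal closure are conjugate or inverse-conjugate. Any group for which this statement is true is said to have the \emph{Magnus property}, or to be an \emph{$\MP$-group}. Further examples are orientable surface groups (see~\cite{BoSv08}), direct products of free groups, and two crystallographic groups, with holonomy groups $C_2^{\,2}$ and $C_3^{\,2}$, studied by Klopsch and Kuckuck~\cite{KlKu16}. Finite $\MP$-groups are soluble~\cite{GaMa24}; for the profinite analogue see~\cite{MaZa24}. We are concerned with the following problem of Klopsch, Mendon\c{c}a and Petschick~\cite{KMP23}.

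\begin{problem}\label{prob}
Given a variety of groups $\cV$, determine the $\cV$-free groups with the Magnus property.
\end{problem}

The answer is encoded in the supremum $\delta_\cV$ of the finite ranks in which the $\cV$-free group is an $\MP$-group \cite[Cor.~2.3]{KMP23}. Rank $1$ is easy: the cyclic $\MP$-groups are those of order $1,2,3,4,6$ or~$\infty$. The main results of~\cite{KMP23}, which are the most general ones known to us, state that a free polynilpotent or free centre-by-polynilpotent group is an $\MP$-group precisely when it is nilpotent of class at most~$2$.

We solve Problem~\ref{prob} for all soluble varieties. Write $\cA$, $\cB_m$ and $\cN_c$ for the varieties of abelian groups, of groups of exponent dividing~$m$ and of nilpotent groups of class at most~$c$, and put $\cA_m=\cA\cap\cB_m$. The product $\cV\cW$ consists of the $\cV$-by-$\cW$ groups, and $\cV\vee\cW$ is the join. We define
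\begin{align*}
\cM_{p,n}&:\ \text{metabelian groups with the laws } [u,v,w^p]=[u^p,v^p]^n=1,\\
\cX&:\ \text{metabelian groups with the laws } [u,v,u^2]=[u,v,w^2]^2=[u,v,w^2,t]=1,
\end{align*}
where $p$ is a prime and $n\ge0$, and we put $\cS=\cN_3\cap\cA_2\cA$. Note that $\cM_{p,1}=\cA\cA_p$.

\begin{theorem}\label{thm:main}
Let $G$ be a virtually soluble, relatively free group of finite rank $d\ge2$. Then $G$ has the Magnus property if and only if one of the following holds.
\begin{enumerate}[\rm (i)]
\item $G$ is a $2$-Engel group, and the exponents of $G/\gamma_2(G)$ and $\gamma_2(G)/\gamma_3(G)$ both lie in $\{1,2,3,4,6,\infty\}$.
\item $G$ is free in one of the varieties
\[
\cM_{2,0},\quad \cM_{2,1},\quad \cM_{3,0},\quad \cM_{3,1},\quad \cM_{3,2},\quad \cX.
\]
\item $d=2$ and $G$ is free in one of the varieties
\[
\cA_2\cA_2,\quad \cM_{2,0}\cap\cB_4,\quad \cS,\quad \cS\vee\cB_3,\quad \cS\vee\cA\cA_3.
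\]
\end{enumerate}
\end{theorem}

Every group on this list is metabelian and has finite $\gamma_3(G)/\gamma_4(G)$. This recovers the two classification theorems of~\cite{KMP23}, because the groups of class greater than $2$ and the non-nilpotent groups considered there map onto the free class-$3$ nilpotent group of rank~$2$. The groups in~(ii), however, are not nilpotent, so the criterion of~\cite{KMP23} does not extend to soluble varieties in general. Without torsion the result takes a simple form.

\begin{corollary}
Let $F$ be a free group of finite rank $d\ge2$. A torsion-free, virtually soluble, relatively free group of rank $d$ has the Magnus property if and only if it is isomorphic to one of the six groups
\[
F/[R,R],\qquad F/[F',R],\qquad\text{where $R=F'F^m$ and $m\in\{1,2,3\}$.}
\]
\end{corollary}

By the Tits alternative, Theorem~\ref{thm:main} and Magnus' theorem together account for all linear relatively free groups of finite rank. We can also treat many varieties that are far from soluble. Case (c) below includes all varieties defined by an Engel law.

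\begin{theorem}\label{thm:var}
Let $\cV$ be a variety such that {\rm (a)} its finitely generated members are virtually soluble, or {\rm (b)} it has finite exponent, or {\rm (c)} its finite members are nilpotent. Then a $\cV$-free group of finite rank $d\ge2$ has the Magnus property if and only if it is listed in Theorem~\ref{thm:main}. Moreover, $\delta_\cV\in\{0,1,2,\infty\}$.
\end{theorem}

The four values are attained by $\cA_5$, $\cN_3$, $\cA_2\cA_2$ and~$\cA$. We do not solve Problem~\ref{prob} for arbitrary varieties. What remains open is whether a relatively free $\MP$-group of finite rank can be neither free nor soluble.

In Section~\ref{sec:suff} we show that the listed groups are $\MP$-groups. For the converse, we reduce to virtually nilpotent groups in Section~\ref{sec:red} and classify these in Section~\ref{sec:class}. Theorem~\ref{thm:var} is proved in Section~\ref{sec:beyond}. The use of cyclotomic units to prove or disprove the Magnus property comes from \cite{KlKu16,KMP23}, the use of products of elements from two direct factors comes from~\cite{KlKu16}, and generators of modules are lifted for a similar purpose in~\cite{MaZa24}. The main difficulty is that the property does not pass to quotients, so that a counterexample in a small variety need not lift to a larger one. Proposition~\ref{prop:vn} overcomes this by means of a Baumslag--Solitar relator.

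\medskip

\noindent\emph{Notation.} We write $g^w=w^{-1}gw$ and $[g,w]=g^{-1}g^w$; commutators are left-normed. The subgroups $G'$, $G^m$ and $[g,G]$ are generated by all commutators, all $m$th powers and all $[g,w]$, respectively. We call $g$ a \emph{normal generator} of its normal closure $\gen g^G$, and $g\sim h$ means that $h$ is conjugate to $g$ or to~$g^{-1}$. Modules are right modules, and abelian sections are often written additively. A primitive complex $n$th root of unity is denoted by~$\zeta_n$.

Relatively free groups have free generators $x_1,\dots,x_d$, with $2\le d<\infty$. The first three are also called $x,y,z$, and $c=[x,y]$. For $d=2$ we use the automorphisms
\[
\tau\colon (x,y)\mapsto(x,xy),\qquad \tau'\colon (x,y)\mapsto(yx,y).
\]
Both fix~$c$. We denote by $V$ the natural $2$-dimensional module for $\gen{\tau,\tau'}$ over~$\F_2$; it is simple.

\section{Preliminaries}

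The Magnus property passes to retracts and to quotients by finite normal subgroups \cite[Lem.~2.2, Cor.~2.5]{KMP23}. If $B$ is an abelian normal section of a group $H$, then $(H/\mathrm C_H(B))\ltimes B$ is a section of $H\times H$, and so lies in every variety containing~$H$. By Levi's theorem, $2$-Engel groups have class at most $3$ and satisfy $[u,v,w]=[v,w,u]$ and $[u,v,w]^3=1$. We use these facts without further comment and refer to \cite{Ne67,Ro96} for other standard material. We also need the following result.

\begin{theorem}[Groves~\cite{Gr71}]\label{thm:groves}
If a variety contains $\cA_\ell\cA$ for no prime~$\ell$, then its finitely generated soluble members are virtually nilpotent.
\end{theorem}

\begin{lemma}\label{lem:gen}
Let $K=\gen g^G$, let $h\in K$, and put $L=\gen h^G$. Then $L=K$ in each of the following cases:
\begin{enumerate}[\rm (1)]
\item $K=LK'$ and $K/L$ is soluble;
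\item $K=L[K,N]$ for a nilpotent normal subgroup $N$ of~$G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the group $K/L$ is perfect. In (2) it lies in every term of the lower central series of $NL/L$.
\end{proof}

Given a group $G$ and a positive integer~$m$, which will be clear from the context, we put
\[
R=G'G^m,\quad D=[G',R],\quad Q=G/R,\quad M=R/R',\quad A=G'/D.
\]
Then $M$ and $A$ are $\Z Q$-modules, and commutation induces a $Q$-equivariant, bi-additive map
\[
\beta\colon A\times M\to D/[D,R]
\]
whose values generate $D/[D,R]$. Through the natural map $A\to M$ it gives an alternating map on $A\times A$. For $q\in Q$ we put $\hat q=1+q+\dots+q^{m-1}$, and $\hat Q$ is the sum of all elements of~$Q$.

The \emph{support} of an element $v$ of a $\Z Q$-module is the set of complex characters of $Q$ occurring in $\mathbb C\otimes v\Z Q$. We call $v$ \emph{rigid} if $\varepsilon vq=v$, with $\varepsilon=\pm1$ and $q\in Q$, forces $\varepsilon=1$ and $q=1$. This holds if the support generates the character group and contains either the trivial character or three characters $\chi,\psi,\chi\psi$.

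\begin{lemma}\label{lem:free}
Apply this notation to a free group $F$ of rank $d$ and a prime $m=p$.
\begin{enumerate}[\rm (1)]
\item The trivial character of $Q$ occurs $d$ times in $M$, and every other character $d-1$ times. The group $\gen{\zeta_p}\ltimes\Z[\zeta_p]$ generates the variety $\cA\cA_p$.
\item The centraliser of $x$ in $F/R'$ is generated by $x$ and $M\hat x$.
\item The group $R'/D$ is central in $F/D$ and free abelian on the $[x_i^p,x_j^p]$, $i<j$; moreover $R'\cap\gamma_3(F)=D$. The fully invariant subgroups of $F$ between $D$ and $R'$ are the groups $D(R')^n$, $n\ge0$, and $F/D(R')^n$ is $\cM_{p,n}$-free.
\item If $d=2$, then $A$ is a free $\Z Q$-module on $c$, and $[x^p,y^p]=c\,\hat Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Magnus embedding $F/R'\to Q\ltimes(\Z Q)^d$, $x_i\mapsto x_i\mathbf e_i$, satisfies
\begin{equation}\label{eq:magnus}
x_i^p\mapsto\mathbf e_i\hat x_i,\qquad [x_i,x_j]\mapsto\mathbf e_i(x_j-1)-\mathbf e_j(x_i-1),
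\end{equation}
and yields the exact sequence $0\to M\to(\Z Q)^d\to\Z Q\to\Z\to0$. Since $\Z Q$ embeds in a product of $\Z$ and copies of $\Z[\zeta_p]$, this gives~(1). By dimension shifting, $M\hat x$ has index $p$ in the group of $x$-fixed points of~$M$, and exponent sums show that $x^p\notin M\hat x$. The stabiliser of $x^p$ in $Q$ is $\gen x$, so (2) follows.

The three subgroups lemma gives $[R',F]\le D$. Hence $R'/D$ is generated by the $[x_i^p,x_j^p]$, which are independent modulo $\gamma_3(F)$. Retractions and permutations of the generators now yield the rest of~(3). Finally, (4) holds because, for $d=2$, the $\Z[F/F']$-module $F'/F''$ is free on~$c$.
\end{proof}

\section{Metabelian groups with the Magnus property}\label{sec:suff}

\begin{lemma}\label{lem:crit}
Let $G$ be metabelian and $K=\gen g^G$, and suppose that $[K,G,R]\le[K,G']$. If every generator of the cyclic $\Z Q$-module $K/[K,R]$ has the form $\pm gq$ with $q\in Q$, then $g\sim h$ for every normal generator $h$ of~$K$.
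\end{lemma}

\begin{proof}
The map $a\mapsto[g,a]$ is a module endomorphism of $G'$ with image $[K,G']$, and it depends only on $gG'$. So, for each $w\in G$, all elements of $g^w[K,G']$ are conjugate to~$g$. By hypothesis, $w\mapsto[g,w]$ induces a homomorphism from $R$ onto $[K,R]/[K,G']$. Hence all elements of $g[K,R]$ are conjugate to~$g$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:engel}
The groups in Theorem~\ref{thm:main}{\rm (i)} are $\MP$-groups.
\end{proposition}

\begin{proof}
By Levi's identities, Lemma~\ref{lem:crit} applies with $m=1$. We must check that the order of $g$ modulo $[g,G]$ lies in $\{1,2,3,4,6,\infty\}$. This is clear if $G$ has finite exponent, since that is also the exponent of $G/G'$. Otherwise the order is infinite for $g\notin G'$. If $G'/\gamma_3(G)$ has finite exponent~$n$, then $[u,v]^n=1$ is a law, because $\gen{x,y}$ is a retract of class at most~$2$; thus $G'$ has exponent~$n$. If $G'/\gamma_3(G)$ is torsion-free, the order is infinite for $g\notin\gamma_3(G)$ and divides $3$ for $g\in\gamma_3(G)$.
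\end{proof}

The next lemma is a variant of Higman's classical theorem on trivial units in group rings.

\begin{lemma}\label{lem:units}
Let $Q$ be a finite elementary abelian $p$-group, where $p\in\{2,3\}$, and let $I$ be the augmentation ideal of $\Z Q$. Put $\mathfrak n=4\Z+I^2$ if $p=2$, and $\mathfrak n=3\Z+I^2$ if $p=3$. If $Y=g\Z Q$ is a cyclic module and $g\mathfrak n$ is torsion-free, then every generator of $Y$ has the form $\pm gq$.
\end{lemma}

\begin{proof}
Since $I/I^2\cong Q$, the set $\mathfrak n$ is an ideal. The units of $\Z Q/\mathfrak n$ are the classes of the elements $\pm q$, and all other classes have square zero. Suppose that $gu$ generates $Y\ne0$. Then $\chi(u)$ is a unit of $\Z[\zeta_p]$ for each $\chi$ in the support of~$g$. If $u^2\in\mathfrak n$, then $Y=g\mathfrak n$ is torsion-free but $g$ has empty support, which is absurd. So we may assume that $u\in1+\mathfrak n$. The only unit of $\Z$ congruent to $1$ modulo~$4$, or of $\Z[\zeta_3]$ congruent to $1$ modulo~$3$, is~$1$. Hence $g(u-1)\in g\mathfrak n$ has finite order, and $gu=g$.
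\end{proof}

\begin{lemma}\label{lem:X}
Let $G$ be $\cX$-free and $m=2$. Let $J$ be the augmentation ideal of $\Z[G/G']$, and put $\mathfrak m=2\Z+J$.
\begin{enumerate}[\rm (1)]
\item The rule $u\wedge v\wedge w\mapsto[u,v,w^2]$ defines an isomorphism $\bigwedge^3Q\to D$, and $D\cap G'\mathfrak m^3=1$.
\item If $g\in G'G^4$ and $K=\gen g^G$, then $[K,G,G]\cap D=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The laws of $\cX$ make $[u,v,w^2]$ trilinear and alternating on~$Q$, so the rule defines an epimorphism. In the group $F/F''(F')^2\gamma_5(F)$, with $F$ free of rank~$d$, the word $[u,v,w^2]=[u,v,w,w]$ is central and trilinear. Its values $[x_i,x_j,x_k,x_k]$, $i<j$, are linearly independent, being non-zero elements of distinct multidegrees in the free metabelian Lie algebra over~$\F_2$. Hence this group has a quotient in which the word induces the universal alternating trilinear map. That quotient lies in $\cX$, and its derived subgroup is annihilated by~$\mathfrak m^3$. Both claims follow.

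(2) Applying an automorphism, we may assume that $g=x^kb$ with $4\mid k$ and $b\in G'$. Then $g$ centralises $G'$, so $K$ is a $\Z[G/G']$-module and $[K,G,G]=gJ^2$. From $[x^4,w]=[x,w](1+x)(1+x^2)$ we obtain $gJ\subseteq G'\mathfrak m^2+bJ$. If $b\in G'\mathfrak m$, the claim follows from~(1).

Otherwise the image of $b$ in $G'/G'\mathfrak m\cong\bigwedge^2Q$ is a non-zero alternating form on the character group of~$Q$. Its radical $Z$ has codimension at least~$2$. Evaluating \eqref{eq:magnus} modulo~$4$, we see that every $\chi\notin Z$ lies in the support of the image of $g$ in~$M$. Suppose that $ga\in D$, where
\[
a\equiv\sum\nolimits_{i\le j}a_{ij}(x_i-1)(x_j-1)\pmod{J^3}.
\]
Then $f(\chi)=\chi(a)/4\bmod2$ is the quadratic form with coefficients $a_{ij}$, and it vanishes outside~$Z$. Each non-trivial $\chi\in Z$ lies in a $3$-dimensional subspace meeting $Z$ in $\gen\chi$, and the values of $f$ on such a subspace sum to zero. Hence $f=0$. Thus $a\in J^2\mathfrak m$ and $ga\in D\cap G'\mathfrak m^3=1$.
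\end{proof}

\begin{proposition}\label{prop:M}
The free groups of $\cM_{p,0}$ and $\cM_{p,1}$, for $p\in\{2,3\}$, and those of $\cX$ are $\MP$-groups.
\end{proposition}

\begin{proof}
Let $G$ be one of these groups and $m=p$, where $p=2$ for~$\cX$. In each case $A$ is torsion-free and $R'\cap\gamma_3(G)=D$. Let $K=\gen g^G$. We have $[K,G,R]\le[K,G']$; for $\cX$ this follows from $[u,v,w^2]=[v,w,u^2]$. By Lemmata~\ref{lem:crit} and~\ref{lem:units}, it suffices to show that an element $ga\in K/[K,R]$ of finite order, with $a\in\mathfrak n$, is zero. Represent $ga$ by $t\in K$, choosing $t\in[K,G,G]$ if $a\in I^2$.

We first arrange that $t\in D$. If $g\in G'$, this holds because $A$ is torsion-free. Let $g\notin G'$. Then $a$ has augmentation zero, so $a\in I^2$ and $t\in\gamma_3(G)$. The group $H=\gen gR$ has the same abelianisation as its preimage in the free group, so $H/H'$ is torsion-free. Hence $t\in H'=[K,R]R'$. If $g\in R$, this gives $t\in R'\cap\gamma_3(G)=D$. If $g\notin R$, write $t=t_1r$ with $t_1\in[K,R]$ and $r\in R'$. For $\cM_{p,1}$ we have $r=1$. In the other cases $G'/\gamma_3(G)\cong\bigwedge^2\Z^d$, and the image of $r$ lies in
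\[
p^2\textstyle\bigwedge^2\Z^d\ \cap\ (g\wedge\Z^d)=p^2\,g\wedge\Z^d.
\]
So $r\in[g^p,w^p]D$ for some $w\in G$, and we can change $t$ modulo $[K,R]$ to an element of~$D$.

This finishes the proof unless $G$ is $\cX$-free. In that case we may assume that $g=x^kb$ with $b\in G'$, and we use Lemma~\ref{lem:X}. If $a\notin I^2$, then $g\in G'$, and $t\in D$ forces $g\in\gamma_3(G)$. We can then take $t\in D\cap G'\mathfrak m^3=1$. So let $a\in I^2$. If $4\mid k$, then $t\in[K,G,G]\cap D=1$. If $k\equiv2\pmod4$, the same argument applies to the images of $g$ and $t$ under the retraction killing~$x$. Therefore
\[
t\in x\wedge\textstyle\bigwedge^2Q=[G',g]\le[K,R].
\]
Finally, let $k$ be odd. The $2$-group $D$ embeds in a nilpotent quotient of~$G$, hence in the finite relatively free group $G/G^{2^l}$ for large~$l$. This group is freely generated by $g,x_2,\dots,x_d$, and the retraction killing $g$ shows that $t\in g\wedge\bigwedge^2Q=[G',g^2]\le[K,R]$.
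\end{proof}

We call a group $P$ \emph{flat} if the conjugacy class of each $g\in P$ is the whole coset $g[g,P]$; this condition also appears in \cite[Lem.~5.1]{KMP23}. Groups of class at most $2$ are flat, and flat groups of exponent $4$ are $\MP$-groups.

Let $P_1$ and $P_2$ be the free groups of rank $2$ in $\cA_2\cA_2$ and $\cM_{2,0}\cap\cB_4$. We identify the derived subgroup of a metabelian group $\gen{x,y}$ with a quotient ring of $\Z[x^{\pm1},y^{\pm1}]$, so that $c$ corresponds to~$1$, and we write $X=x-1$ and $Y=y-1$. Then $P_1'=\F_2[X,Y]/(X,Y)^2$ has order~$8$. In particular $P_1\in\cS$, and the derived subgroup of the $\cS$-free group of rank $2$ maps isomorphically onto~$P_1'$.

\begin{proposition}\label{prop:spor}
The $\cM_{3,2}$-free groups and the groups in Theorem~\ref{thm:main}{\rm (iii)} are $\MP$-groups.
\end{proposition}

\begin{proof}
The group $P_1$ is flat. Indeed, if $g\in P_1^{\,2}$ then $[g,P_1]$ is central. Otherwise an automorphism takes $g$ to~$x$, and the elements $[x,y^jc^i]=j+\binom j2Y+iX$ exhaust~$P_1'$.

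Consider $P_2$, with $m=2$. The relations $c^4=(xc)^4=(yc)^4=1$ give $4=2X=2Y=0$, whence $X^2=Y^2=0$. The relation $(xy)^4=1$ gives $XY=2$. So the kernel of $P_2\to P_1$ is generated by the central element $t=c^2=[x^2,y^2]=[c,x,y]$, and $t^2=1$. It suffices to see that $g\sim gt$ for all $g\notin\gen t$. If $g\in P_2'\smallsetminus\gamma_3(P_2)$, then $gt=g^{-1}$. In all other cases $t=[g,w]$ for some~$w$. We find $w$ among $[c,x],[c,y]$ if $g\notin R$, among $x^2,y^2$ if $g\in R\smallsetminus P_2'$, and among $x,y$ if $g\in\gamma_3(P_2)$.

Now let $G$ be free in $\cS$, $\cS\vee\cB_3$ or $\cS\vee\cA\cA_3$, with $d=2$, or in $\cM_{3,2}$. Let $G/T$ be its largest quotient in $\cA$, $\cA\vee\cB_3$, $\cA\cA_3$ or $\cA\cA_3$, respectively. Then $G/T$ is an $\MP$-group and lies in $\cA\cA_3$. Moreover, $T\le G'$ embeds in a flat quotient $P$ of $G$ that is a finite $2$-group with $(P')^2=1$. We take $P=P_1$ in the first three cases and the free group of $\cN_2\cap\cB_4$ in the last.

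Suppose that $\gen g^G=\gen h^G$. We may assume that $h=gt$ with $t\in T$. The image of $t$ in $P$ lies in $[g,P]$: either $g$ has infinite order modulo~$G'$, or $g^2=1$ in~$P$. The centraliser $C$ of $g$ modulo $T$ maps onto~$P$, since for each $w\in G$ it contains $w^3(w^3)^g(w^3)^{g^2}\in w^9G'$. So $[g,w]=t$ holds in $P$ for some $w\in C$. Both sides lie in~$T$, and hence $h=g^w$.
\end{proof}

\section{Virtually soluble groups}\label{sec:red}

In this section $G$ is a virtually soluble, relatively free $\MP$-group, and $\cV$ is the variety that it generates.

\begin{proposition}\label{prop:vn}
The group $G$ is virtually nilpotent.
\end{proposition}

\begin{proof}
Otherwise $\cA_\ell\cA\subseteq\cV$ for some prime~$\ell$, by Theorem~\ref{thm:groves}. We replace $G$ by the $\cV$-free retract $\gen{x,y}$. Choose $j\ge1$ such that $G^j$ is soluble, and put
\[
a=x^j,\quad b=y^j,\quad n=6j,\quad g=a^{-n}a^b,\quad h=g\,(g^{-1})^a\,g^{a^2}.
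\]
Let $\Phi(T)=1-T+T^2$ be the sixth cyclotomic polynomial.

\smallskip
\noindent\emph{Step 1.} We show that $g$ and $h$ have the same normal closure in the soluble group $G_1=\gen{a,b}$, and hence in~$G$. Assume not, and put $K=\gen g^{G_1}$. By Lemma~\ref{lem:gen}, the module $K/K'$ has a simple quotient $W=K/L$ in which $g\ne0$ and $g\Phi(a)=0$.

In $H=G_1/K$ the elements $a_i=a^{b^i}$, $i\in\Z$, satisfy $a_{i+1}=a_i^{\,n}$, and so they commute. Let $W_i$ be the kernel of $\Phi(a_i)$ on~$W$. Then $W_ib=W_{i+1}$. For $k>i$ the element $a_k$ acts trivially on~$W_i$, because $6\mid n$, and so $\Phi(a_k)$ acts on $W_i$ as the identity. Hence the sum of the $W_i$ is direct. It is a non-zero submodule, so
\[
W=\bigoplus\nolimits_{i\in\Z}W_i.
\]
In particular $W(b-1)\ne W$ and $W(b-1)(b^j-1)\ne0$. As $a$ acts non-trivially on $W_0$ while its conjugate $a^n$ acts trivially, $a$ has infinite order in~$H$. So $b$ has no non-trivial fixed points on $\gen{a_i\mid i\in\Z}$, and $\mathrm C_H(b)=\gen b$.

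Consider the epimorphism $G\to G_1/L$ with $x\mapsto a$ and $y\mapsto b$. The image of $(\gen y^G)'\cap G^j$ is normal and contains $W(b-1)(b^j-1)$, so it contains~$W$. Given $w\in W$, choose a preimage $t\in(\gen y^G)'\cap G^j$. By Lemma~\ref{lem:gen}(1), the elements $y$ and $yt$ have the same normal closure. Since $G/G'$ is torsion-free, they are conjugate. Thus $bw=b^v$ for some $v\in G_1/L$, and necessarily $v\in\gen bW$. This gives $w\in W(b-1)$, a contradiction.

\smallskip
\noindent\emph{Step 2.} Let $C=\gen s\times\gen t\cong C_{n-1}\times C_\infty$. Map $G$ to $C\ltimes\F_\ell C\in\cA_\ell\cA$ by $x\mapsto(s,0)$ and $y\mapsto(t,1)$. The element $T=s^j$ generates $\gen s$. The images of $g$ and $h$ are
\[
v=(1-T)(1+t+\dots+t^{j-1})\qquad\text{and}\qquad v\Phi(T)
\]
in $\F_\ell C$. Hence $g\sim h$ implies $(1-T)\Phi(T)=\pm T^i(1-T)$ for some~$i$. The left-hand side is $1-2T+2T^2-T^3$, and $T$ has order $n-1\ge5$. So this is false for every prime~$\ell$.
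\end{proof}

Fix a torsion-free, nilpotent normal subgroup $N$ of finite index in~$G$, and put $U=\Q\otimes N/N'$.

\begin{lemma}\label{lem:lattice}
For $v\in U$, every generator of the module $v\Z G$ has the form $\pm vw$ with $w\in G$.
\end{lemma}

\begin{proof}
Among the $g\in N$ mapping to a multiple $\lambda v$ with $0\ne\lambda\in\Q$, choose one for which $K=\gen g^G$ has least Hirsch length. We may assume that $\lambda=1$. The epimorphism of $\Z[G/N]$-modules $K/[K,N]\to v\Z G$ has finite kernel; otherwise Maschke's theorem would provide an admissible element whose normal closure has infinite index in~$K$.

We now use Gasch\"utz's counting argument~\cite{Ga55}. Only finitely many submodules map onto $v\Z G$. By induction on these, the number of lifts of a generator of $v\Z G$ that generate a given submodule does not depend on the generator. So every generator of $v\Z G$ lifts to a generator of $K/[K,N]$ and, by Lemma~\ref{lem:gen}(2), to a normal generator of~$K$.
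\end{proof}

\begin{proposition}\label{prop:m}
There is an $m\in\{1,2,3\}$ such that $R=G'G^m$ is nilpotent and, if $m>1$, such that $\cA\cA_m\subseteq\cV$.
\end{proposition}

\begin{proof}
\emph{Step 1: the choice of~$m$.} Suppose that some element of $G$ has an eigenvalue of order $n$ on~$U$. Then $\gen{\zeta_n}\ltimes\Z[\zeta_n]\in\cV$. Since $d\ge2$, every character $\chi\colon G\to\gen{\zeta_n}$ lifts to a homomorphism into this group with infinite image. The subgroup $N$ maps to a non-trivial group of translations, so $\chi$ occurs in $\mathbb C\otimes U$.

If $u\in\Z G$ takes unit values on a set of linear characters occurring in~$U$, then $u$ is a unit in the corresponding quotient order of~$\Z G$. By Lemma~\ref{lem:lattice}, it agrees on that set with some $\pm w$, where $w\in G$. Dirichlet's unit theorem thus gives $n\in\{1,2,3,4,6\}$. We specify characters by their values on $(x,y)$, the other generators being sent to~$1$. Then
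\begin{align*}
1+x^{-1}(x-1)(y-1)&\quad\text{on}\quad(1,1),\ (\zeta_4,1),\ (1,\zeta_4),\ (\zeta_4,\zeta_4),\\
1+x(1+x)(1+y)&\quad\text{on}\quad(-1,1),\ (1,-1),\ (-1,-1),\ (\zeta_3,1)
\end{align*}
both take the values $1,1,1,-1$, which no $\pm w$ does. So $n\ne4$, and the orders $2$ and $3$ do not both occur. Hence $G$ acts on $U$ as a group of exponent $m\in\{1,2,3\}$. If $m>1$, then $\cA\cA_m\subseteq\cV$ by Lemma~\ref{lem:free}(1).

We claim that $G'$ acts trivially on~$U$. Only $m=3$ needs an argument. For $w,w'\in G$, the element $\nu=(1-w)w'(1+w+w^2)$ has square zero on~$U$. So all $v(1+i\nu)$, $i\in\Z$, generate $v\Z G$, and Lemma~\ref{lem:lattice} forces $\nu=0$ on~$U$. This means that $U(1-w)$ is a submodule. Consequently the group induced on an irreducible summand of $U$ acts fixed-point-freely. It has exponent dividing $3$ and no subgroup $C_3^{\,2}$, so it is cyclic. This proves the claim.

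It follows that $R$ acts nilpotently on~$N$. By Baer's theorem \cite[14.5.1]{Ro96}, the lower central series of $R$ terminates in a finite group~$T$. It remains to show that $T=1$.

\smallskip
\noindent\emph{Step 2.} We show that $\cV$ contains no finite affine group $\gen\zeta\ltimes\F_\ell(\zeta)$ with $\zeta^m\ne1$. Assume that it does, and let $n$ be the order of~$\zeta$. The characters $(\zeta,1)$, $(1,\zeta)$, $(\zeta,\zeta)$ turn $\F_\ell(\zeta)$ into three non-isomorphic simple modules; let $B$ be their direct sum. There is an epimorphism $\theta\colon G\to C_n^{\,2}\ltimes B$, because we can make all three components of the image of $c$ non-zero. From $B=[B,R]$ we get $\theta(T)=B$. So $B$ is a normal subgroup of the $\MP$-group $G/(T\cap\ker\theta)$.

The group $B$ has at least $n^3$ normal generators, and $G$ acts on it as a group of order~$n^2$. Hence $n^3\le2n^2$, so that $n=2$ and $\ell$ is odd. If $G$ is infinite, let $g_0\in N$ be a non-trivial power of~$x$. If $G$ is finite, pass to the quotient $C_\ell\times\theta(G)$ and let $g_0$ generate~$C_\ell$. In both cases $R$ acts nilpotently on $K_0=\gen{g_0}^G$, and $K_0\cap B=1$. So $g_0b$ is a normal generator of $K_0\times B$ for every normal generator $b$ of~$B$. No two of these elements are inverse-conjugate, as one sees in the abelianisation. Hence $n^3\le n^2$, a contradiction.

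\smallskip
\noindent\emph{Step 3.} Assume that $T\ne1$. Each chief factor of $G$ inside $T$ is a minimal normal subgroup of an $\MP$-group, so its non-trivial elements are all conjugate up to inversion. In particular it is abelian, and $G$ is soluble. One such factor $W$ is not centralised by~$R$, so $H=G/\mathrm C_G(W)\notin\cA_m$.

By Step~2, if an element of a finite group in $\cV$ normalises an $\ell$-subgroup and has order prime to~$\ell$, then its $m$th power centralises that subgroup. Applied to $H\ltimes W$, this shows that the Fitting subgroup of $H$ has exponent dividing~$m$. Applied to~$H$, it then shows that $H$ equals its Fitting subgroup. So $m=3$ and $H$ is non-abelian of exponent~$3$. Then $H$ has a non-cyclic abelian normal subgroup, and $W$ is imprimitive by Clifford's theorem. A non-zero vector in one block is not conjugate, even up to sign, to a vector with two non-zero components. This is a contradiction.
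\end{proof}

\section{Virtually nilpotent groups}\label{sec:class}

Until Lemma~\ref{lem:coprime} inclusive, $G$ is a relatively free $\MP$-group and $m$ is as in Proposition~\ref{prop:m}. The same $m$ works for the retracts of smaller rank. If $m=p$ is prime, then $G/D$ is $\cM_{p,n}$-free for some $n\ge0$, by Lemma~\ref{lem:free}(3). Lemma~\ref{lem:gen}(2) gives
\begin{equation}\label{eq:g}
g\sim gt\qquad\text{for all $g\in G$ and $t\in[\gen g^G,R]$.}
\end{equation}
Since $G$ splits over $K=\gen x^G$, we have $R'\cap K\le[K,R]$. Moreover $x^2\notin G'$, unless $G$ is abelian. Therefore
\begin{equation}\label{eq:x}
D\cap\gen x^G\subseteq\{[x,w]\mid w\in G\}.
\end{equation}
These relations persist in all quotients of~$G$, whether or not they are $\MP$-groups. For instance, if $m$ is odd and $G$ is infinite, then the finite $2$-groups $G/G^{2^l}$ are flat, because $R\smallsetminus G'$ maps onto them.

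\subsection{The nilpotent case}
The first two lemmata will also be used for $m>1$.

\begin{lemma}\label{lem:flat}
Let $P$ be a finite relatively free $2$-group of class at least~$3$ that is flat or is an $\MP$-group of exponent~$4$. Then $P$ has rank~$2$. Furthermore, either $P\in\cS$ and $|P'|=8$, or $P\cong P_2$ and $P$ is not flat.
\end{lemma}

\begin{proof}
In both cases $x[x,P]$ is a conjugacy class. Write $\gamma_i=\gamma_i(P)$. If the rank is at least~$3$, pass to the quotient of rank $3$ and class~$3$, and write $[x,y,z]=[x,w]$. We may take $w=w_1w_2[y,z]^k$, with $w_1\in\gen{y,[x,y]}$ and $w_2\in\gen{z,[x,z]}$. Killing $z$ or $y$ gives $[x,w_1]=[x,w_2]=1$. So $[x,y,z]=[x,[y,z]]^k$, and substituting $y$ for $z$ gives $[x,y,y]=1$. But $2$-Engel $2$-groups have class at most~$2$. Hence the rank is~$2$.

\emph{Modulo $\gamma_4$}, the equation $[c,y]=[x,w]$ reads $Y=j+\binom j2Y+kX$ for some $j,k\in\Z$. By symmetry $X$ and $Y$ have the same order. Applying $\tau$ and $\tau'$ gives $X=\binom j2X$ and $kY=0$. Hence $j=0$ in $P'/\gamma_4$. So $j$ is even and $\binom j2$ is odd, that is $j\equiv2\pmod4$. Thus $c^2\in\gamma_4$ and $\gamma_3/\gamma_4\cong V$. We are done if $\gamma_4=1$, so let $\gamma_4\ne1$.

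\emph{Modulo $\gamma_5$}, the group is metabelian, and $\gamma_4$ is spanned over $\F_2$ by $X^2,XY,Y^2$. Let $g=x^2c$. Then $[g,P]=\gamma_3$, and the centraliser of $g$ modulo $\gamma_4$ is $P^2=\gen{x^2,y^2}P'$. We compute
\[
[g,x^2]=[g,c]=X^2,\qquad [g,y^2]=XY+Y^2.
\]
Put $\vartheta=X^2+XY+Y^2$, an element fixed by $\tau$ and~$\tau'$. If $P$ has exponent~$4$, then $(xy)^4=1$ gives $2=\vartheta$. In that case $g^2=2+X^2=[g,y^2]$, so $g$ is conjugate to~$g^{-1}$. Thus in either case all elements of $g\gamma_4$ are conjugate to~$g$, and $\gamma_4=\gen{X^2,\vartheta}$. The span of $X^2$ and $Y^2$ is a quotient of~$V$. Its image in the cyclic group $\gamma_4/\gen\vartheta$ is therefore zero, and so the span itself is zero. Hence $P/\gamma_5\in\cM_{2,0}$, and $c$ has only four conjugates while $|\gamma_3|=8$. So $P$ is not flat, and $P/\gamma_5\cong P_2$ has order~$2^8$.

\emph{Modulo $\gamma_6$}, the map $w\mapsto[x,w]$ is a $\tau$-equivariant homomorphism from the centraliser of $x$ in $P/\gamma_5$ onto~$\gamma_5$. That centraliser has order $16$ and is generated by $x$, $X$ and $XY$, all of which $\tau$ fixes. So $\tau$ acts trivially on~$\gamma_5$, and by symmetry so does~$\tau'$. But $\gamma_5=[\gamma_4,P]$ is a quotient of~$V$. Hence $\gamma_5=1$.
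\end{proof}

\begin{lemma}\label{lem:odd}
If $d=2$, then $D=[D,G]D^\ell$ for every odd prime~$\ell$.
\end{lemma}

\begin{proof}
We work modulo $[D,G]D^\ell$. Let $C$ be the centraliser of $x$ modulo~$D$. By~\eqref{eq:x}, the map $\lambda\colon C\to D$, $w\mapsto[x,w]$, is an epimorphism. Let $\sigma$ and $\sigma'$ be the automorphisms inverting $x$ and $y$, respectively, and fixing the other generator. Then
\[
\lambda(w)^\sigma=-\lambda(w^\sigma),\qquad\lambda(w)^{\sigma'}=\lambda(w^{\sigma'}).
\]
By Lemma~\ref{lem:free}(4), or trivially if $m=1$, the $x$-fixed points of $A$ form the submodule $c\hat x\,\Z Q$, which $\sigma$ inverts. So $\sigma$ acts trivially on $D_1=\lambda(C\cap G')$. Considering $G/\gen xG'$, we see that both $\sigma$ and $\sigma'$ act as $-1$ on $D/D_1$. Hence the pair $(\sigma,\sigma')$ does not have the joint eigenvalue $(-1,1)$ on~$D$. By symmetry it does not have $(1,-1)$ either, and $\sigma\sigma'$ acts trivially.

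Composing $\sigma\sigma'$ with an inner automorphism, we obtain an automorphism that fixes $c$ and inverts $G/G'$. It sends $\beta(c,cq)$ to $\beta(c,cq^{-1})=-\beta(c,cq)$. So $\beta(A,A)=0$, and $D$ is generated by $\beta(c,x^m)$ and $\beta(c,y^m)$. These are inverted as well, and $D=1$.
\end{proof}

\begin{proposition}\label{prop:nilp}
If $m=1$, then $G$ is listed in Theorem~\ref{thm:main}{\rm (i)} or~{\rm (iii)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:odd}, the group $\gamma_3(\gen{x,y})$ is a finite $2$-group. So the quotient of $\gen{x,y}$ by it is an $\MP$-group in which $c$ is central, and the order $n$ of $c$ modulo $\gamma_3(G)$ lies in $\{1,2,3,4,6,\infty\}$. The same holds for the order of the retract~$\gen x$. If $\gamma_3(\gen{x,y})=1$, we are in case~(i).

Otherwise $P=G/G^{2^l}$ has class at least $3$ for large~$l$. If $G$ is finite, this forces exponent~$4$, and Lemma~\ref{lem:flat} gives $G\cong P_1$ or $G\cong P_2$. If $G$ is infinite, then $P$ is flat. So $d=2$, $P\in\cS$ and $|P'|=8$ for all large~$l$. Hence $n\in\{2,6\}$, and $G$ is free in $\cS$ or in $\cS\vee\cB_3$, accordingly.
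\end{proof}

\subsection{The non-nilpotent case}
Now let $m=p\in\{2,3\}$, so that $G/D$ is $\cM_{p,n}$-free. Let $I$ be the augmentation ideal of~$\Z Q$. As $R$ is nilpotent, $D$ is finite whenever $D/[D,R]$ is, and then their orders have the same prime divisors.

\begin{lemma}\label{lem:n}
Either $n\in\{0,1\}$, or $p=3$ and $n=2$.
\end{lemma}

\begin{proof}
We may assume that $d=2$ and $n>0$. The ring $A\cong\Z Q/(n\hat Q)$ embeds in $\Z Q/(\hat Q)\times\Z/np^2\Z$. By Lemma~\ref{lem:gen}(2), applied to $g=c$, its only units are the elements $\pm q$, and these remain distinct in $\Z Q/(\hat Q)$. The element $1+j\hat Q$ maps to $(1,1+jp^2)$. Hence reduction $(\Z/np^2\Z)^\times\to(\Z/p^2\Z)^\times$ is injective, which gives the claim.
\end{proof}

\begin{lemma}\label{lem:rank2}
If $d=2$, then $D$ is a finite group of order prime to~$p$.
\end{lemma}

\begin{proof}
Since $\F_pQ$ is a local ring, it suffices to prove that $D=[D,G]D^p$. For $p=3$ this is Lemma~\ref{lem:odd}. Let $p=2$.

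\smallskip
\noindent\emph{Case $1$: $n=0$.} Work modulo $[D,G]D^2$. The centraliser of $x$ in $G/D$ is generated by $x$ and $c\hat x\,\Z Q$, so $\tau$ fixes it pointwise. By~\eqref{eq:x}, the automorphism $\tau$ acts trivially on~$D$, and by symmetry so does~$\tau'$. Hence $\beta(c,cq)$ takes the same value for the three elements $q\ne1$. The sum of these values is $\beta(c,c\hat Q)=0$, because $c\hat Q\in R'$. So $\beta(A,A)=0$, and $w\mapsto\beta(c,w^2)$ is an equivariant epimorphism $V\to D$. Thus $D=1$.

\smallskip
\noindent\emph{Case $2$: $n=1$.} Here $D=R'$. We first show that $E=\Q\otimes D/[D,R]$ is zero. Write
\[
\Q\otimes M=M_0\oplus M_1\oplus M_2\oplus M_3,
\]
where $M_0$ is trivial of dimension~$2$, and the lines $M_1,M_2,M_3$ afford the non-trivial characters and span $\Q\otimes A$. Then $E$ is the sum of the spaces $\beta(M_i,M_j)$, $i>j$. So the trivial character does not occur in~$E$, and by symmetry the other three occur equally often. Since $c$ is rigid, \eqref{eq:g} gives $D/[D,R]=\beta(c,M)$. Thus $\dim E\le4$, and each character occurs at most once. The group $\gen{\tau^2,\tau'^2}$ preserves each $M_i$ and is irreducible on~$M_0$. So $\beta(M_i,M_0)$ has dimension $0$ or~$2$, and it must vanish. Now $E=\beta(c,\Q\otimes A)$ has dimension at most~$2$, and $E=0$.

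Thus $D$ is finite, and we may assume that it is central with $D^2=1$. Then $\beta$ is defined on $M\times M$ and is $Q$-invariant. The identities $[x^2,y]=c(1+x)$ and $[x,y^2]=c(1+y)$ give $MI\subseteq M(x-1)+2M$. So $\beta(MI,x^2)=0$, and the same holds for $y^2$ and $(xy)^2$. Modulo $MI+2M$ these three squares generate~$M$, they are permuted by $\tau$ and~$\tau'$, and their sum is~$c$. Put
\[
e_1=\beta(y^2,(xy)^2),\qquad e_2=\beta(x^2,(xy)^2),\qquad e_3=\beta(x^2,y^2).
\]
Then $D=\beta(c,M)$ is spanned by the $e_i+e_j$, so it is a quotient of~$V$. In particular the fixed element $e_1+e_2+e_3$ is zero.

Consider $g=xx^y=x^2c$. We have $\beta(g,M)=\gen{e_1}$, and \eqref{eq:magnus} shows that $g$ is rigid in~$M$. For $t\in D$, the relation $gt=1$ makes $y^2$ commute with $x$ and puts $R$ inside the abelian group $\gen{x,y^2,t}$. So $D\le\gen{gt}^G$, and all elements of $gD$ have the same normal closure. By rigidity they are conjugate under~$R$. Hence $D=\gen{e_1}$, and therefore $D=1$.
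\end{proof}

We need one more observation. If $D$ is a finite $p$-group on which $G$ acts as a $p$-group, then
\begin{equation}\label{eq:frat}
[D,G]=[D,R]\quad\text{implies}\quad[D,G]=1,
\end{equation}
because $[D,R]\le[D,G]^p[D,G,G]$.

\begin{lemma}\label{lem:rank3}
Let $d=3$. Then $D$ is finite. If $p$ divides $|D|$, then $p=2$ and the quotient of $G$ by the Hall $2'$-subgroup of $D$ is $\cX$-free.
\end{lemma}

\begin{proof}
Fix $l\ge1$ and put $E=D/[D,R]D^{p^l}$. By Lemma~\ref{lem:rank2}, the group $D\cap\gen{x,y}$ has trivial image in~$E$. In particular $[u,v,u^p]$ is trivial in $E$ for all $u,v\in G$, so that
\begin{equation}\label{eq:levi}
\beta(a,u^p)=0\quad\text{in $E$, for $u\in G$ and $a\in G'\cap\gen u^G$.}
\end{equation}
Put $s_x=\beta([y,z],x^p)$, $s_y=\beta([z,x],y^p)$ and $s_z=\beta([x,y],z^p)$.

Let $\Sigma$ consist of the conjugations by $x,y,z$ and of the endomorphisms that fix two generators and send the remaining one $x_i$ to $x_ir$, where $r\in G'\cap\gen{x_j}^G$ for some $j\ne i$. By~\eqref{eq:levi}, each member of $\Sigma$ fixes one of $s_x,s_y,s_z$. The group $E$ embeds in a finite relatively free $p$-quotient of~$G$, and $\Sigma$ acts trivially on the Frattini quotient of that group. So $\Sigma$ generates a $p$-group of automorphisms of~$E$. Let $J$ be its augmentation ideal.

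\smallskip
\noindent\emph{Step 1: $\beta(AI,M)=0$ in $E/EJ$.} The substitution $x\mapsto xr$ adds $r(y-1)$ to $[x,y]\in A$, and the admissible $r$ generate $A$ additively. Applying it to $s_z$ and to $\beta([x,y],[y,z])$ gives
\[
\beta(A(y-1),z^p)=0,\qquad\beta(A(y-1),[y,z])=0.
\]
These equations persist when $x,y,z$ are permuted. The first, together with~\eqref{eq:levi}, yields $\beta(AI,z^p)=0$. The second shows that all $[x_i,x_j](x_i-1)$ lie in the radical $A_0$ of the $Q$-invariant form $\beta$ on~$A$. By the Jacobi identity, $[y,z](x-1)\in A(y-1)+A(z-1)$. So $AI\subseteq A_0+A(y-1)+A(z-1)$, and $\beta(AI,[y,z])=0$. The claim follows by symmetry.

\smallskip
\noindent\emph{Step 2: $s_x$ generates $E/EJ$.} Work modulo $EJ+pE$. The image of $[R,G]$ in $A$ lies in $AI+pA$. So $[R,G,R]=1$ by Step~1, and $R'$ is central. Every $e\in E$ comes from $D\cap\gen x^G$. By \eqref{eq:x} and Lemma~\ref{lem:free}(2),
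\[
e=[x,vv^x\cdots v^{x^{p-1}}]=[x^p,v]=[x^p,y^p]^i\,[x^p,z^p]^j\,[x^p,a]
\]
for suitable $v\in R$, $a\in G'$ and $i,j\in\Z$. Reducing modulo $D$ shows that the first two factors come from $D\cap\gen{x,y}$ and $D\cap\gen{x,z}$, so they are trivial. The third is a multiple of~$s_x$, by Step~1 and~\eqref{eq:levi}.

\smallskip
\noindent\emph{Step 3: $D$ is finite.} By symmetry, $E=\Z s+EJ$ for each $s\in\{s_x,s_y,s_z\}$. Since every $\varphi\in\Sigma$ fixes one of these, $E(\varphi-1)\subseteq EJ^2$. Thus $EJ=EJ^2=0$. For every~$l$, therefore, $E$ is cyclic and central, and $\beta(AI,M)=0$ in~$E$.

If $D$ were infinite, then $D/[D,R]$ modulo torsion would be infinite cyclic, again with $\beta(AI,M)=0$. The cyclic permutation of $x,y,z$ would act trivially on it, giving $s_x=s_y=s_z\ne0$. But the Hall--Witt identity for $x^p,y^p,z^p$ reads $p^2(s_x+s_y+s_z)=0$.

\smallskip
\noindent\emph{Step 4.} Factor out the Hall $p'$-subgroup of~$D$. By Step~3 and~\eqref{eq:frat}, the group $D=\gen{s_z}$ is central, and $R$ centralises $\gamma_3(G)$. Let $g=[x,y,z]$. In the $\Z Q$-module $\gamma_3(G)$ we have $(g+js_z)\hat z=(1+jp)s_z$, so all elements of $gD$ have the same normal closure. Hence $|D|$ is at most the number of elements $\pm q$ fixing the image of $g$ in~$M$. The support of this image consists of the $\chi$ with $\chi(z)\ne1$ and $(\chi(x),\chi(y))\ne(1,1)$, and it generates the character group. So $D=1$ if $p=3$, and $|D|\le2$ if $p=2$.

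Suppose that $|D|=2$. Then $\beta$ induces an invariant alternating form on the simple $3$-dimensional $\mathrm{GL}_3(\F_2)$-module $A/(AI+2A)$. Such a form is zero, so $G$ is metabelian and $G\in\cX$. If $n=1$, then $[x^2,y^2]\in D\cap\gen{x,y}=1$ and $R$ is abelian, which is false. So $n=0$, and $G$ is $\cX$-free by Lemma~\ref{lem:X}(1).
\end{proof}

\begin{lemma}\label{lem:coprime}
Let $d\le3$, and suppose that the finite group $D$ is not a $p$-group. Then $p=3$, $d=2$, and $G$ is free in $\cS\vee\cA\cA_3$.
\end{lemma}

\begin{proof}
Let $W$ be a chief factor of $G$ inside $D$, of order prime to~$p$. We claim that $|W|=2$, and for this we may assume that $W$ is a minimal normal subgroup. It is a simple $Q$-module, belonging to a pair of characters~$\chi^{\pm1}$. Let $N\le R$ be a torsion-free normal subgroup of finite index in~$G$. As $N\cap D=1$, the group $N\cap G'$ is a $\Z Q$-lattice and $N\cap R'$ is central.

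If $\chi=1$, choose $g_0\in N\cap G'$ whose support consists of the non-trivial characters. If $\chi\ne1$, choose $g_0\in N$ whose image in $M$ has as support all characters other than~$\chi^{\pm1}$. In both cases $g_0$ is rigid in~$M$, and $K_0=\gen{g_0}^G$ has no quotient $G$-isomorphic to~$W$. So each $g_0w$, with $1\ne w\in W$, is a normal generator of $K_0\times W$. By rigidity these elements are conjugate under~$R$, which centralises~$W$. Hence $|W|=2$.

Thus $p=3$. By Lemmata~\ref{lem:rank2} and~\ref{lem:rank3}, $D$ is a $2$-group, and its $G$-chief factors are central. For large $l$ it embeds in $\bar G=G/R^{2^l}=Q\ltimes\bar R$, where it is centralised by~$Q$. Put $B=[\bar R,Q]$, so that $B=[B,Q]$ and $B'\le D$.

Assume that $B'\ne1$, and pass to a quotient in which $B'=\gen t$ has order~$2$. The simple $\F_2Q$-modules are self-dual, so the homogeneous components of $B/B^2$ are mutually orthogonal under commutation. Hence $[B,q]$ is non-abelian for some $q\in Q$, and $t$ lies in the derived subgroup of the normal closure of~$q$. Lifting to $G$ and using Lemma~\ref{lem:gen}(1), we obtain $q\sim qt$. But these elements have orders $3$ and~$6$.

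So $B$ is abelian, and $B\cap D\le\mathrm C_B(Q)=1$. Therefore $D$ embeds in the $2$-group $\bar G/QB$, and hence in $\gamma_3(P)$, where $P=G/G^{2^l}$. Since $P$ is flat, Lemma~\ref{lem:flat} gives $d=2$, $P\in\cS$ and $|P'|=8$ for all large~$l$. As $G'/\gamma_3(G)\cong\Z/9n\Z$, it follows that $n=2$ and that $R'$ embeds in~$P$. So $G$ is a subdirect product of $G/R'$ and~$P$, and it is free in $\cS\vee\cA\cA_3$.
\end{proof}

The passage to higher rank does not use the Magnus property.

\begin{lemma}\label{lem:high}
Let $G$ be relatively free of rank $d\ge3$, and suppose that $\gen{x,y,z}$ is free in one of the varieties $\cW$ in Theorem~\ref{thm:main}{\rm (ii)}. Then $G$ is $\cW$-free.
\end{lemma}

\begin{proof}
Take $m=p$, the prime associated with~$\cW$. By Lemma~\ref{lem:free}, the group $G/D$ is $\cM_{p,n}$-free, with the same $n$ as in rank~$3$. Moreover $G$ satisfies all three-variable laws of~$\cW$. If $\cW=\cM_{2,n}$, then $R=G^2$ centralises~$G'$, and we are done.

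In the other cases $G/\mathrm C_G(G')$ has exponent dividing $3$ or~$4$, so it is a finite $p$-group \cite[Ch.~18]{Ha59}. Thus $G'$ is finitely generated, $G''$ is a finite $p$-group by Schur's theorem, and $D/G''$ has exponent dividing~$p$. So $D$ is a finite $p$-group on which $G$ acts as a $p$-group.

Let $\cW=\cM_{3,n}$. Then $D=G''$, and it suffices to show that $D=[D,G]$. Work modulo $[D,G]$. We have the law $\beta([u,v],[u,w])=0$, which for $w\in G'$ gives $\beta([u,v],A(u-1))=0$. Replacing $u$ by $ut$ in the law now yields
\[
\beta([u,v],[t,w])=\beta([u,w],[t,v]).
\]
The left-hand side is thus symmetric in $v,w$ and antisymmetric in $u,v$. So it is killed by~$2$, and it vanishes.

Let $\cW=\cX$. The group $D/[D,R]$ is generated by the elements $s(u,v,w)=\beta([u,v],w^2)$. These have order at most $2$ and satisfy $s(u,v,w)=s(v,w,u)$. Clearly $s$ vanishes when $w\in R$, hence also when $u\in R$. So $\beta([R,G],M)=0$. It follows that $[D,G]=[D,R]$, and $D$ is central by~\eqref{eq:frat}. It also follows that $s$ is additive in~$u$, and hence in~$w$. Since $(ww')^2\equiv w^2w'^2[w',w]$ modulo $[R,G]$, this gives $\beta(A,A)=0$. So $G\in\cX$. The retractions onto triples of generators show that $\bigwedge^3Q\to D$ is injective, and $G$ is $\cX$-free.
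\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed groups are $\MP$-groups by Propositions~\ref{prop:engel}, \ref{prop:M} and~\ref{prop:spor}. Conversely, let $G$ be an $\MP$-group, and take $m$ from Proposition~\ref{prop:m}. If $m=1$, we apply Proposition~\ref{prop:nilp}. Let $m=p$ and, to begin with, $d\le3$. By Lemmata~\ref{lem:rank2}, \ref{lem:rank3} and~\ref{lem:coprime}, either $d=2$ and $G$ is free in $\cS\vee\cA\cA_3$, or $G$ is $\cX$-free, or $D=1$. In the last case $G$ is listed in~(ii), by Lemma~\ref{lem:n}. For $d>3$ we apply this to the retract $\gen{x,y,z}$ and use Lemma~\ref{lem:high}.
\end{proof}

\section{Insoluble varieties}\label{sec:beyond}

We use the following theorem of Burns and Medvedev~\cite{BuMe03}: if all finitely generated metabelian groups satisfying a given law are virtually nilpotent, then so are all finitely generated residually finite groups satisfying it.

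\begin{proposition}\label{prop:beyond}
Let $\cV$ be a variety whose finite members are nilpotent, and let $G$ be a $\cV$-free $\MP$-group of finite rank $d\ge2$. Then $G$ is virtually nilpotent.
\end{proposition}

\begin{proof}
We may assume that $G$ is not abelian. By Theorem~\ref{thm:groves}, the finitely generated soluble groups in $\cV$ are virtually nilpotent, hence residually finite and so residually nilpotent. Therefore a relation $a^b=a^2$ in a group of $\cV$ forces $a=[a,b]$ to be trivial. It follows that $x$ and $x(x^y)^{-1}x$ have the same normal closure in~$G$. They are conjugate, as $x^2\notin G'$.

Consequently every conjugacy class $C$ of a group $H\in\cV$ is closed under the operation $(a,b)\mapsto ab^{-1}a$. Applying it twice, we find that $ab^{-1}eb^{-1}a\in C$ for all $a,b,e\in C$. Conjugating gives $e\,b^{-1}a^2b^{-1}\in C$, and so $Ca^2b^{-2}\subseteq C$. Thus
\[
C\,[a^2,H]=C\qquad\text{for $a\in C$.}
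\]
Suppose that $H$ has a non-abelian minimal normal subgroup~$S$, and choose $a\in S$ with $a^2\ne1$. Then $[a^2,H]=S$, so the class of $a$ contains~$1$, which is absurd. Hence all chief factors of $G$ are abelian.

Let $G_0$ be the intersection of the subgroups of finite index in~$G$. Metabelian varieties are finitely based~\cite{Co67}, so a single law of $\cV$ satisfies the hypothesis of Burns and Medvedev. Thus $G/G_0$ is virtually nilpotent, and $G_0$ is the normal closure of a finite set. If $G_0\ne1$, there is a chief factor $G_0/L$ of~$G$. It is abelian, so $G/L$ is virtually soluble and hence residually finite. This contradicts the definition of~$G_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Let $G$ be a $\cV$-free $\MP$-group of finite rank $d\ge2$. In case~(b), the retract $\gen x$ shows that $G$ has exponent $1$, $2$, $3$, $4$ or~$6$. So $G$ is finite, by the theorems of Burnside, Sanov and M.~Hall \cite[Ch.~18]{Ha59}. In case~(c) we use Proposition~\ref{prop:beyond}. In all cases, therefore, $G$ is virtually soluble and Theorem~\ref{thm:main} applies.

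If $\delta_\cV\ge3$, the $\cV$-free group of rank $3$ is listed in (i) or~(ii). Condition~(i) depends only on the two-variable laws, and condition~(ii) passes to all finite ranks by Lemma~\ref{lem:high}. Hence $\delta_\cV=\infty$.
\end{proof}

\end{document}
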